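\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[linktocpage]{hyperref}

\def\epsilon{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\es}{S^2\times S^1}
\newcommand{\ed}{D^3\times S^1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Symmetric spheres and inscribed rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller and Golla proved that locally $1$--Lipschitz Jordan curves inscribe rectangles of certain aspect ratios, among them $1$ and $\sqrt3$. We give a short proof of their theorem from the Borsuk--Ulam theorem. It uses no knot theory, no $4$--manifold theory, and no symplectic geometry.

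The same argument shows that, for every $n\geq 2$, the torus knot $K_{1,2n}\subset\es$ bounds no M\"obius band in $\ed$, whether locally flat or not.
\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve $\Gamma\subset\C$ is \emph{locally $1$--Lipschitz} if each of its points is the origin of a Euclidean coordinate system in which $\Gamma$ meets some square $(-r,r)^2$ in the graph of a $1$--Lipschitz function. We say that $\Gamma$ \emph{inscribes} a rectangle if it passes through all four vertices. Rectangles are always non-degenerate, and the \emph{aspect ratio} is the quotient of the two side lengths, taken in either order. The purpose of this note is to give an elementary proof of the following result.

\begin{theorem}[Feller--Golla {\cite[Theorem~1.1]{FG}}]\label{thm:main}
Given a locally $1$--Lipschitz Jordan curve $\Gamma$ and an integer $n\geq2$, there is a $k\in\{1,\dots,n-1\}$ for which $\Gamma$ inscribes a rectangle of aspect ratio $\tan\left(\frac{k\pi}{2n}\right)$.
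\end{theorem}

The case $n=2$ yields a square, and the case $n=3$ a rectangle of aspect ratio $\sqrt3$. We deduce Theorem~\ref{thm:main} from a statement about continuous functions.

\begin{theorem}\label{thm:sphere}
Let $F\colon\C^2\to\C$ be a continuous function such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $F(-x)=\overline{F(x)}$ for all $x$;
\item\label{b} $F(0)<0$, and $\re F>0$ outside a bounded set;
\item\label{c} the zero set $Z\coloneqq F^{-1}(0)$ is homeomorphic to $S^2$.
\end{enumerate}
Then, for every $n\geq2$, there is a $k\in\{1,\dots,n-1\}$ such that $Z$ meets $e^{i\pi k/n}Z$.
\end{theorem}

For a smooth curve, an explicit formula gives such an $F$, whose zeros are the oriented chords of the curve together with two further points. A convolution reduces locally $1$--Lipschitz curves to smooth ones. Apart from calculus, the proof of Theorem~\ref{thm:main} uses only the textbook theorems of Jordan--Schoenflies, Sard, Tietze, and Borsuk--Ulam.

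These questions go back to Toeplitz's square peg problem; see the survey~\cite{Mat}. Vaughan had the idea of detecting rectangles through the M\"obius band of chords~\cite{Mey}. Hugelmeyer placed this band in dimension four and proved Theorem~\ref{thm:main} for smooth curves and $n\geq3$, relying on a genus bound from Heegaard Floer homology~\cite{Hug18}. Feller and Golla reached locally $1$--Lipschitz curves by showing that the band is locally flat, identifying its boundary knot, and studying the intersection form of a $4$--manifold built from a branched double cover.

Stronger results have since been obtained with deeper tools. Greene and Lobb found all aspect ratios in smooth curves, using the theorem of Shevchishin and Nemirovski on Lagrangian Klein bottles~\cite{GL21}. Asano and Ike extended this to rectifiable curves by microlocal sheaf theory~\cite{AI}, and their result contains Theorem~\ref{thm:main}. For arbitrary Jordan curves, see~\cite{GL26}. None of these results is used here.

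The work closest to ours is Hugelmeyer's second proof of the smooth case~\cite{Hug21}. He caps off the M\"obius band to a projective plane in $\R\times\R P^3$. Using triple cup products in the complement of tubular neighbourhoods, he then shows that disjoint, smooth, homologically non-trivial projective planes are totally ordered, so that they cannot be permuted cyclically. We owe this strategy to him: $Z/\pm1$ is our version of his projective plane, and the signs $s_k$ of Section~\ref{s:sphere} play the role of his order. The simplification comes from working with an equation for the surface. Once the phase of $F$ is adjusted, antisymmetry and transitivity both follow from a single application of Borsuk--Ulam, with no cohomology computations or tubular neighbourhoods.

In particular, Theorem~\ref{thm:sphere} asks for no regularity of $Z$, and this has a by-product. Write $S^2=\C\cup\{\infty\}$ and $K_{1,2n}\coloneqq\{(s,s^{2n})\mid s\in S^1\}\subset\es$.

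\begin{theorem}\label{thm:nomob}
For $n\geq2$, no topologically embedded M\"obius band $M\subset\ed$ satisfies $M\cap(\es)=\partial M=K_{1,2n}$.
\end{theorem}

The smooth case is in~\cite{Hug21}. Feller and Golla proved the locally flat case when $n$ is not a square, and expected that restriction to be unnecessary~\cite[Theorem~1.2]{FG}.

\subsection*{Structure}
Section~\ref{s:curves} constructs $F$ for a smooth curve. Section~\ref{s:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:sphere}, and Section~\ref{s:sphere} proves the latter. Section~\ref{s:nomob}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:nomob}.

\section{From curves to spheres}\label{s:curves}

Throughout this section, $\Gamma\subset\C$ is a smoothly embedded circle. By the smooth Jordan--Schoenflies theorem (see~\cite[Chapters~8 and~9]{Hir}), there is an orientation-preserving diffeomorphism $g\colon\C\to\C$ with $g(\Gamma)=S^1$. After translating $\Gamma$, we have $g(0)=0$.

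We may also assume that $Dg_0$ is the identity, by following $g$ with a diffeomorphism that fixes $0$, is supported in the open unit disc, and has derivative $(Dg_0)^{-1}$ at $0$. (By polar decomposition, $(Dg_0)^{-1}$ is a product of two matrix exponentials. Each of these is realised by the flow of a linear vector field multiplied by a bump function.)

Set $f\coloneqq|g|^2-1$. This is a proper function with zero set $\Gamma$. Its gradient $\nabla f(z)=2(Dg_z)^Tg(z)$, viewed as a complex number, vanishes only at $z=0$, and $\nabla f(z)/g(z)\to2$ as $z\to0$. Hence $\mu\coloneqq\overline{g/\nabla f}$ extends to a continuous, nowhere vanishing function on $\C$. Since $df_z(v)=\re\big(\overline{\nabla f(z)}\,v\big)$, we have
\begin{equation}\label{e:mu}
df_z\big(\mu(z)w\big)=\re\big(\overline{g(z)}\,w\big)\qquad\text{for all }z,w\in\C.
\end{equation}

\begin{prop}\label{p:smooth}
There is a function $F$ as in Theorem~\ref{thm:sphere} with the following property: if $0<\theta<\pi$ and $Z$ meets $e^{i\theta}Z$, then $\Gamma$ inscribes a rectangle of aspect ratio $\tan(\theta/2)$.
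\end{prop}

\begin{proof}
To a point $x=(y,w)\in\C^2$ with $w\neq0$ we assign the segment with endpoints $z\pm v$, where
\[
z\coloneqq g^{-1}\left(\frac{\bar yw}{|w|}\right),\qquad v\coloneqq\mu(z)w.
\]
The map $(y,w)\mapsto(z,v)$ is a self-homeomorphism of $\C\times(\C\setminus\{0\})$, with inverse given by $w=v/\mu(z)$ and $y=\overline{g(z)}\,w/|w|$. Multiplying $x$ by $e^{i\theta}$ fixes $z$ and multiplies $v$ by $e^{i\theta}$, so it rotates the segment about its midpoint. Define
\[
F(x)\coloneqq\frac{f(z+v)+f(z-v)}{2}+i\,\frac{f(z+v)-f(z-v)}{2|w|}.
\]
If $y$ stays bounded, then $z$ stays in a compact set. Taylor's formula and~\eqref{e:mu} therefore give
\[
f(z\pm v)=|y|^2-1\pm|w|\re y+O(|w|^2)\qquad\text{as }w\to0,
\]
uniformly for bounded $y$. Thus $F$ extends continuously to $\C^2$ by
\[
F(y,0)\coloneqq|y|^2-1+i\re y.
\]

Condition~\ref{a} is clear, and $F(0)=-1$. Suppose that $\re F(y,w)\leq0$. If $w=0$, then $|y|\leq1$. If $w\neq0$, then both points $z\pm v$ lie in the compact set $\{f\leq1\}$, because $f\geq-1$. This bounds $z$ and $v$, hence also $y$ and $w$. So~\ref{b} holds, and $Z$ is compact.

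The set $Z$ consists of the two points $\pm(i,0)$ and of those $x$ with $w\neq0$ for which $z+v$ and $z-v$ both lie on $\Gamma$. The latter form a copy of the space of ordered pairs of distinct points of $\Gamma$, which is an open annulus. Since $Z$ is compact, an end of this annulus can accumulate only at $\pm(i,0)$. Having arbitrarily small connected neighbourhoods, the end converges to one of these two points. The map $x\mapsto-x$ exchanges the two points, and it exchanges the two ends because it reverses each pair. Hence $Z$ is an open annulus with one point added at each end, which proves~\ref{c}.

Finally, suppose that $x$ and $e^{i\theta}x$ both lie in $Z$, with $0<\theta<\pi$. Then $x\neq\pm(i,0)$, so $w\neq0$, and the four points $z\pm v$ and $z\pm e^{i\theta}v$ lie on $\Gamma$. They span a rectangle with sides $2|v|\sin(\theta/2)$ and $2|v|\cos(\theta/2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

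It was observed in~\cite{FG} that a locally $1$--Lipschitz curve inscribes no small rectangles. We need smooth approximations for which this holds uniformly.

\begin{lemma}\label{l:approx}
Let $\Gamma$ be a locally $1$--Lipschitz Jordan curve. There is an $\epsilon>0$ such that, for all small $\delta>0$, the closed $\delta$--neighbourhood of $\Gamma$ contains a smoothly embedded circle $\Gamma_\delta$ that inscribes no rectangle of diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of the bounded component of $\C\setminus\Gamma$. Let $\chi_\delta$ be its convolution with a smooth non-negative function of integral $1$ supported in $\{|t|\leq\delta\}$. At distance greater than $\delta$ from $\Gamma$ we have $\chi_\delta=\chi$. So, for small $\delta$, the smooth function $\chi_\delta$ takes the values $0$ and $1$, and hence all values in between. By Sard's theorem it has a regular value $c\in(0,1)$. Let $\Gamma_\delta$ be any component of $\chi_\delta^{-1}(c)$; it is a smoothly embedded circle within distance $\delta$ of $\Gamma$.

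At each $p\in\Gamma$, choose Euclidean coordinates and $r_p>0$ such that $\Gamma\cap Q_p(3r_p)$ is a $1$--Lipschitz graph, where $Q_p(r)$ is the square $(-r,r)^2$ centred at $p$. By the Jordan curve theorem, both components of $\C\setminus\Gamma$ meet this square. After a half-turn of the coordinates if necessary, $\chi$ is therefore $1$ above the graph and $0$ on the rest of the square.

Call a vector $(\xi,\eta)$ in these coordinates \emph{upward} if $\eta>|\xi|$. If $a,b\in Q_p(3r_p)$ and $b-a$ is upward, the Lipschitz condition gives $\chi(b)\geq\chi(a)$. Averaging over translates, we obtain for $\delta<r_p$ that
\begin{equation}\label{e:monotone}
\chi_\delta(b)\geq\chi_\delta(a)\qquad\text{if $a,b\in Q_p(2r_p)$ and $b-a$ is upward.}
\end{equation}
It follows that no two points $a,b\in\Gamma_\delta\cap Q_p(2r_p)$ have an upward difference $b-a$. Otherwise~\eqref{e:monotone} would give $\chi_\delta(b')\geq c=\chi_\delta(b)$ for all $b'$ near $b$, and $c$ would be a critical value.

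On the other hand, every rectangle has two vertices with an upward difference. Indeed, if no side is upward in either direction, then the sides, being perpendicular, are $\pm(\alpha,\alpha)$ and $\pm(-\beta,\beta)$ with $\alpha,\beta>0$, and the diagonal $(\alpha-\beta,\alpha+\beta)$ is upward. Hence no rectangle inscribed in $\Gamma_\delta$ lies in $Q_p(2r_p)$.

Cover $\Gamma$ by finitely many squares $Q_p(r_p)$, and let $\epsilon$ be the least of the corresponding $r_p$. For small $\delta<\epsilon$, these squares also cover $\Gamma_\delta$. A rectangle of diameter less than $\epsilon$ inscribed in $\Gamma_\delta$ would then lie in one of the squares $Q_p(2r_p)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:sphere}]
By Proposition~\ref{p:smooth} and Theorem~\ref{thm:sphere}, each curve $\Gamma_\delta$ of Lemma~\ref{l:approx} inscribes a rectangle of aspect ratio $\tan\left(\frac{k\pi}{2n}\right)$ for some $k\in\{1,\dots,n-1\}$. Its diameter is at least $\epsilon$. Along a suitable sequence $\delta\to0$, the integer $k$ is constant and the four vertices converge. Their limits lie on $\Gamma$ and span a rectangle of the same aspect ratio and of diameter at least $\epsilon$.
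\end{proof}

\begin{remark}
As in~\cite{FG}, the conclusion also holds for polygons. Let $\Gamma_\delta$ be obtained by rounding the corners with small circular arcs. At a scale independent of $\delta$, this curve is locally the graph of a convex function. Such a graph inscribes no rectangle, so the same limiting argument applies.
\end{remark}

\section{Symmetric spheres in $\C^2$}\label{s:sphere}

We now prove Theorem~\ref{thm:sphere}. We use the Borsuk--Ulam theorem in the following standard form; see~\cite[\S4]{Dei}.

\begin{theorem}[Borsuk--Ulam]\label{thm:BU}
Let $\Omega\subset\R^d$ be a bounded open set with $0\in\Omega=-\Omega$. If $m<d$, then every continuous odd map $\partial\Omega\to\R^m$ has a zero.
\end{theorem}

Fix $F$ and $n$ as in Theorem~\ref{thm:sphere}, and put $\zeta\coloneqq e^{i\pi/n}$. Since $Z=-Z$, the sphere $Z_k\coloneqq\zeta^kZ$ depends only on $k\in\Z/n\Z$. For the rest of this section, suppose that the theorem fails, so that these $n$ spheres are pairwise disjoint.

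\begin{lemma}\label{l:phase}
There are a continuous function $G\colon\C^2\to\C$ with zero set $Z$ that satisfies~\ref{a} and~\ref{b}, and signs $s_k\in\{\pm1\}$ for $0\neq k\in\Z/n\Z$, such that $G$ is real and of sign $s_k$ on $Z_k$.
\end{lemma}

\begin{proof}
For $k\neq0$, the function $F$ has no zero on the sphere $Z_k$, so it has a continuous argument $\phi\colon Z_k\to\R$. By~\ref{a} and connectedness, $\phi(x)+\phi(-x)$ is a constant $2\pi m$ with $m\in\Z$. Subtract $\pi m$ from $\phi$, and set $s_k\coloneqq(-1)^m$. Then $\phi$ is odd, and
\[
F=s_k|F|e^{i\phi}\qquad\text{on }Z_k.
\]
By Tietze's theorem, $\phi$ extends from the disjoint union $Z_1\cup\dots\cup Z_{n-1}$ to a compactly supported continuous function $\C^2\to\R$. Replacing the extension by its odd part, we may assume that it is odd; in particular, $\phi(0)=0$. Then $G\coloneqq Fe^{-i\phi}$ is as required.
\end{proof}

\begin{lemma}\label{l:extreme}
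Let $S\subset\Z/n\Z$ have two or three elements, and let $\sigma\in\{\pm1\}$. Then there is an $a\in S$ such that $s_{a-b}=\sigma$ for all $b\in S\setminus\{a\}$.
\end{lemma}

\begin{proof}
Represent the elements of $S$ by integers. Let $h(x)$ be the minimum (if $\sigma=+1$) or the maximum (if $\sigma=-1$) of the numbers $\re G(\zeta^{-b}x)$, for $b\in S$. The function $h$ is continuous, even, negative at $0$, and positive outside a bounded set. So Theorem~\ref{thm:BU} applies to $\Omega\coloneqq\{h<0\}\subset\C^2=\R^4$ and to the odd map
\[
x\longmapsto\big(\im G(\zeta^{-b}x)\big)_{b\in S}\in\R^{|S|}.
\]
We obtain a point $x$ with $h(x)=0$ at which all the numbers $G(\zeta^{-b}x)$ are real. One of them, say $G(\zeta^{-a}x)$, is therefore zero, and each of the others is zero or of sign $\sigma$. Thus $x\in Z_a$. For $b\neq a$, the point $\zeta^{-b}x$ lies on $Z_{a-b}$, where $G$ is non-zero and of sign $s_{a-b}$. Hence $s_{a-b}=\sigma$.
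\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
For $k\neq0$, Lemma~\ref{l:extreme} with $S=\{0,k\}$ shows that both signs occur among $s_k$ and $s_{-k}$. So $s_{-k}=-s_k$, and the set
\[
P\coloneqq\{k\in\Z/n\Z\mid k\neq0,\ s_k=+1\}
\]
is non-empty. Let $k,l\in P$, possibly equal. Then $l\neq-k$, so $S=\{0,k,k+l\}$ has three elements. Apply Lemma~\ref{l:extreme} with $\sigma=+1$. We cannot have $a=0$, since $s_{-k}=-1$, nor $a=k$, since $s_{-l}=-1$. Hence $a=k+l$, and $s_{k+l}=+1$.

Thus $P$ is closed under addition. It then contains $nk=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Topological M\"obius bands in $\ed$}\label{s:nomob}

To prove Theorem~\ref{thm:nomob}, we turn a M\"obius band into a sphere and then find an equation for that sphere.

\begin{lemma}\label{l:bandtosphere}
Suppose that, for some $n\geq2$, a M\"obius band $M\subset\ed$ satisfies $M\cap(\es)=\partial M=K_{1,2n}$. Then there is a topologically embedded $2$--sphere $Z\subset\C^2$, disjoint from $e^{i\pi k/n}Z$ for $1\leq k\leq n-1$, such that
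\begin{equation}\label{e:flat}
Z=-Z\qquad\text{and}\qquad Z\cap(\C\times D^2)=\{\pm1\}\times D^2,
\end{equation}
where $D^2\subset\C$ is the closed unit disc.
\end{lemma}

\begin{proof}
The band $M$ misses $\{\infty\}\times S^1$. Identify $D^3\setminus\{\infty\}$ with $\C\times[1,\infty)$, extending the identity of $\C$, and enlarge $M$ by the collar $\{(s,r,s^{2n})\mid s\in S^1,\ 0\leq r\leq1\}$. We now have $M\subset\C\times[0,\infty)\times S^1$.

Consider the preimage of $M$ under the covering $(z,r,u)\mapsto(z,r,u^{2n})$. The last coordinate has degree $2n$ on $\partial M$, hence degree $n$ on the core of $M$. So the monodromy along the core is $u\mapsto-u$. The preimage therefore consists of $n$ disjoint annuli, each invariant under $u\mapsto-u$, which are permuted cyclically by $u\mapsto e^{i\pi/n}u$. Let $A$ be the one whose part with $r\leq1$ is $\{(s,r,\pm s)\}$.

The map $(z,r,u)\mapsto(\bar zu,ru)\in\C^2$ is injective where $r>0$, and it turns rotation of $u$ into scalar multiplication. It collapses the two boundary circles of $A$ to the points $\pm(1,0)$. The image $Z$ of $A$ is thus a sphere with the stated properties.
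\end{proof}

\begin{lemma}\label{l:equation}
Every topologically embedded $2$--sphere $Z\subset\C^2$ satisfying~\eqref{e:flat} is the zero set of a function $F$ as in Theorem~\ref{thm:sphere}.
\end{lemma}

\begin{proof}
Let $X$ be the complement of $Z$ in $S^4=\C^2\cup\{\infty\}$. As for any embedded $2$--sphere, $X$ is connected and $H_1(X;\Z)\cong\Z$; see~\cite[Proposition~2B.1]{Hat}. The circle $\ell\coloneqq(i\R\times\{0\})\cup\{\infty\}$ bounds the disc $\{(y,0)\mid\re y\geq0\}\cup\{\infty\}$. By~\eqref{e:flat}, this disc meets $Z$ exactly once, transversely, at a point near which $Z$ is planar. So $\ell$ has linking number $\pm1$ with $Z$, and it generates $H_1(X;\Z)$. Choose a map $h\colon X\to S^1$ of degree $1$ on $\ell$.

The involution $x\mapsto-x$ reverses $\ell$. Hence $h(x)h(-x)$ has degree $0$ on $\ell$, and it equals $e^{i\psi(x)}$ for a continuous $\psi\colon X\to\R$. The difference $\psi(x)-\psi(-x)$ takes values in $2\pi\Z$ and vanishes at $0$, so $\psi$ is even. After replacing $h$ by $\pm he^{-i\psi/2}$, we have $h(-x)=\overline{h(x)}$ and $h(\infty)=1$.

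By this symmetry, the argument of $h$ changes by the same amount along the two arcs into which $0$ and $\infty$ divide the oriented circle $\ell$. The total change is $2\pi$, so each arc contributes $\pi$, and $h(0)=-1$. It remains to set $F(x)\coloneqq\dist(x,Z)\,h(x)$ off $Z$, and $F\coloneqq0$ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nomob}]
If such a band existed, Lemmas~\ref{l:bandtosphere} and~\ref{l:equation} would produce a counterexample to Theorem~\ref{thm:sphere}.
\end{proof}

\end{document}
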